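\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof that there are many $m$-coloured complete infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour the edges of the complete graph on $\N$ with exactly $m\ge2$ colours, and let $\F_\Delta$ be the set of numbers of colours that this colouring $\Delta$ uses on infinite complete subgraphs. Settling a conjecture of Narayanan, Gir\~ao showed that $|\F_\Delta|\ge(1+\alpha)\sqrt{2m}$ for an absolute constant $\alpha>0$, unless $m$ has the form $\binom n2+1$ or $\binom n2+2$. We give a short, self-contained proof of this theorem, which needs no analysis of nearly extremal colourings. It also gives $|\F_\Delta|\ge\frac32\sqrt{m-1}-7$ for the same values of $m$.
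\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ramsey} provides an infinite monochromatic complete subgraph in every finite colouring of the edges of $\N^{(2)}$, the complete graph on $\N$. The anti-Ramsey theory of Erd\H{o}s, Simonovits and S\'os~\cite{ESS} looks instead for subgraphs on which no colour is repeated. This note concerns the intermediate problem of which numbers of colours can be seen on infinite complete subgraphs.

An \emph{$m$-colouring} is a surjection $\Delta\colon\N^{(2)}\twoheadrightarrow[m]$. We write
\[
\F_\Delta=\bigl\{|\Delta(X^{(2)})| : X\subset\N \text{ is infinite}\bigr\}
\qquad\text{and}\qquad
\psi(m)=\min_\Delta|\F_\Delta|,
\]
where the minimum is over all $m$-colourings. Throughout, $m\ge2$.

Erickson~\cite{Erickson} observed that $1,2,m\in\F_\Delta$, and conjectured that every other value is missed by some $m$-colouring. By the work of Stacey and Weidl~\cite{SW} and of Ran{\dj}elovi\'c~\cite{Ran}, this is known in all but finitely many cases. Although individual values can be missed, the set $\F_\Delta$ is never very small, as Narayanan~\cite{Nar} showed.

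\begin{theorem}[Narayanan]\label{thm:nar}
If $n\ge2$ and $m\ge\binom n2+1$, then $\psi(m)\ge n$.
\end{theorem}

A shorter proof was later given by Kittipassorn and Narayanan~\cite{KN}. The bound is attained at $m=\binom n2+1$: give the edges inside $[n]$ distinct colours, and all other edges one further colour. Spending one more colour on the edges between $[n]$ and its complement shows that $\psi\bigl(\binom n2+2\bigr)\le n+1$. Narayanan conjectured that $\psi\bigl(\binom n2+3\bigr)$ already exceeds $n$ by a constant factor. Gir\~ao~\cite{Girao} proved this in the following form.

\begin{theorem}[Gir\~ao]\label{thm:girao}
There is an absolute constant $\alpha>0$ such that $\psi(m)\ge(1+\alpha)\sqrt{2m}$ whenever $m\notin\bigl\{\binom n2+1,\binom n2+2:n\ge2\bigr\}$.
\end{theorem}

The proof in~\cite{Girao}, the only one we know of, rests on a long stability analysis. Our aim is to give a short proof, with explicit constants.

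\begin{theorem}\label{thm:main}
If $m\ge2$ and $m\notin\bigl\{\binom n2+1,\binom n2+2:n\ge2\bigr\}$, then
\[
\psi(m)\ge\Bigl(1+\frac1{800}\Bigr)\sqrt{2m}
\qquad\text{and}\qquad
\psi(m)\ge\frac32\sqrt{m-1}-7.
\]
\end{theorem}

The first inequality is Theorem~\ref{thm:girao}. The second allows $\alpha=0.06$ for large $m$, whereas the argument in~\cite{Girao} is carried out with $\alpha\le0.01$. The order of growth cannot be improved, since an example in~\cite{Girao} gives $\psi\bigl(\binom n2+3\bigr)\le\frac32n+O(1)$. The only result we assume is Ramsey's theorem.

\section{Notation and an outline of the proof}

From now on, a \emph{graph} is finite, its edges are coloured, and it may have loops. Thus an edge is a set of one or two vertices, and in a graph on $n$ vertices each vertex lies in at most $n$ edges. For a graph $G$ and $S\subset V(G)$, let $\gamma(S)$ be the number of colours on the edges contained in $S$, and let $\gamma(G)=\gamma(V(G))$. We write $t(G)$ for the number of distinct values of $\gamma(S)$, including $\gamma(\emptyset)=0$. Passing to an induced subgraph cannot increase $t(G)$.

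For $A\subset V(G)$, let
\[
\rho(A)=\gamma(G)-\gamma(G-A)
\]
be the number of colours lost by deleting $A$. We abbreviate $\rho(\{v\})$ and $\rho(\{v,w\})$ to $\rho(v)$ and $\rho(v,w)$. A colour of $G$ is \emph{private} to $v$ if every edge of that colour contains $v$, so $\rho(v)$ counts the colours private to $v$. Two distinct vertices form a \emph{split pair} if each has a private colour, but no colour is private to both.

In Section~\ref{sec:frame} we reduce the problem to bounding $\gamma(G)$ in terms of $t(G)$, and obtain the basic estimate $\gamma(G)\le\binom{t(G)}2$. In Section~\ref{sec:proof} we improve this estimate. If there is no split pair, then $G$ is a rainbow clique with loops, and we simply list enough values of $\gamma$. If there is a split pair, we use induction. Either one vertex can be deleted at the cost of few colours, or deleting three vertices destroys four values of $\gamma$.

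Several ingredients come from earlier work. The reduction to a finite graph appears in~\cite{KN,Girao}, and the averaging bound in~\eqref{eq:basic} below is from~\cite{KN}. From~\cite{Girao} we take the function $\rho$ and its bound in Lemma~\ref{lem:basic}, the exchange argument in Lemma~\ref{lem:clique}, and the idea of gaining an extra value by comparing an edge whose colour is unique with one whose colour is not. The main difference is in the induction. In~\cite{Girao}, deleting vertices may leave an extremal colouring, and much of that proof deals with this possibility. Here we set aside six vertices which certify the split pair, and do not delete them, so the possibility never arises.

\section{Framework and a basic estimate}\label{sec:frame}

\begin{lemma}\label{lem:reduce}
For every $m$-colouring $\Delta$ of $\N^{(2)}$ there is a graph $G$ with $\gamma(G)=m-1$ and $t(G)\le|\F_\Delta|$ in which every vertex has a private colour.
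\end{lemma}

\begin{proof}
Take a finite set $V\subset\N$ spanning all $m$ colours. By Ramsey's theorem there is an infinite monochromatic set $X\subset\N\setminus V$, say of colour $m$. By the pigeonhole principle we may shrink $X$, keeping it infinite, so that each $v\in V$ sends only one colour to $X$. Add a loop of that colour at each vertex $v$ of the coloured complete graph on $V$, and then erase all edges of colour $m$, loops included. For every $S\subset V$, the infinite set $S\cup X$ spans exactly $\gamma(S)+1$ colours under $\Delta$. Hence a minimal induced subgraph $G$ with $m-1$ colours has the required properties.
\end{proof}

Let $G$ be a graph on $n$ vertices. A colour is private to at most two vertices, and a colour private to two vertices $v$ and $w$ appears on the edge $vw$ and nowhere else. In particular, two vertices share at most one private colour. Therefore, for every $A\subset V(G)$,
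\begin{equation}\label{eq:basic}
\sum_{v\in V(G)}\rho(v)\le2\gamma(G)
\qquad\text{and}\qquad
\sum_{v\in A}\rho(v)-\binom{|A|}2\le\rho(A)\le n|A|.
\end{equation}
Moreover, each value of $\rho$ below $\rho(A)$ corresponds to a value of $\gamma$ above $\gamma(G-A)$. So
\begin{equation}\label{eq:drop}
t(G-A)\le t(G)-j\quad\text{if $\rho$ takes at least $j$ values smaller than $\rho(A)$.}
\end{equation}

The next lemma, together with Lemma~\ref{lem:reduce}, reproves Theorem~\ref{thm:nar}.

\begin{lemma}\label{lem:basic}
If $t=t(G)$, then $\rho(v)\le t-1$ for every vertex $v$, and $\gamma(G)\le\binom t2$.
\end{lemma}

\begin{proof}
Build up $V(G)$ from the empty set one vertex at a time, beginning with $v$. Each step adds at most one edge containing $v$, so the colours private to $v$ first appear at different steps. Thus $\gamma$ increases at least $\rho(v)$ times, and $\rho(v)\le t-1$.

The second bound is trivial if $G$ has no vertices, and otherwise we apply induction to $G-v$ for any vertex $v$. If $\rho(v)=0$, we are done at once. If $\rho(v)>0$, then $t(G-v)\le t-1$ by~\eqref{eq:drop}, and so $\gamma(G)\le\binom{t-1}2+(t-1)=\binom t2$.
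\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $h(t)=\frac49(t+7)^2$. Call $G$ a \emph{rainbow clique} if every two distinct vertices form an edge whose colour appears on no other edge or loop. Theorem~\ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:split}
If $G$ has a split pair, then $\gamma(G)\le h(t(G))$.
\end{theorem}

\begin{lemma}\label{lem:clique}
Let $G$ be a rainbow clique on $n$ vertices whose loops use exactly $\ell$ colours. If $2\le\ell<n$, then $t(G)\ge\frac32n$.
\end{lemma}

\begin{proof}[\textbf{Deduction of Theorem~\ref{thm:main}}]
Let $\Delta$ be an $m$-colouring, let $t=|\F_\Delta|$, and take $G$ from Lemma~\ref{lem:reduce}, say with $n$ vertices. The hypothesis on $m$ gives $m\ge6$, so $n\ge3$.

If $G$ has a split pair, then $m-1\le h(t)$ by Theorem~\ref{thm:split}. Otherwise every two vertices share a private colour, so $G$ is a rainbow clique and $m=\binom n2+\ell+1$, where $\ell\le n$ is the number of colours on loops. The hypothesis on $m$ excludes $\ell\in\{0,1,n\}$, so Lemma~\ref{lem:clique} gives $m-1\le n^2\le\frac49t^2$. In both cases $m-1\le h(t)$, which is the second inequality of the theorem.

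If $t\ge200$, it follows that $2m\le\frac89(t+7)^2+2\le0.96\,t^2$. If $t<200$, we use Lemma~\ref{lem:basic}, which gives $m-1\le\binom t2$. Hence $t\ge4$ and
\[
2m\le t^2-t+2\le t^2-\frac t2\le\Bigl(1-\frac1{400}\Bigr)t^2.
\]
In both cases $t\ge\bigl(1-\frac1{400}\bigr)^{-1/2}\sqrt{2m}\ge\bigl(1+\frac1{800}\bigr)\sqrt{2m}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:clique}}]
Among the colours used on loops choose a rarest one, and let $Q$ be the set of vertices with a loop of that colour. Then $1\le|Q|\le n/2$. Outside $Q$ there are $\ell-1\ge1$ loop colours and more than $\ell-1$ vertices: if $|Q|=1$ this is because $\ell<n$, and otherwise it is because every loop colour is used at least twice. So there are distinct vertices $v_1,v_2\notin Q$ such that $v_1$ has a loop, and $v_2$ has either no loop or a loop of the same colour as that at $v_1$.

Extend these to an ordering $v_1,\dots,v_n$ of $V(G)$ in which $Q$ comes last, and let $S_i=\{v_1,\dots,v_i\}$. We have $\gamma(S_0)=0$, $\gamma(S_1)=1$ and $\gamma(S_{i+1})\ge\gamma(S_i)+i$, so these sets give $n+1$ distinct values. For $2\le i\le n-|Q|$, replacing $v_2$ by $v_n$ in $S_i$ gains one loop colour and loses none. The resulting value $\gamma(S_i)+1$ lies strictly between $\gamma(S_i)$ and $\gamma(S_{i+1})$. Hence $t(G)\ge(n+1)+(n-|Q|-1)\ge\frac32n$.
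\end{proof}

For Theorem~\ref{thm:split} we need to know that a vertex with many private colours attains the lower bound in~\eqref{eq:basic} with some partner.

\begin{lemma}\label{lem:partner}
If $G$ has $n$ vertices and $\rho(v)>\frac23n+1$, then there is a vertex $w\ne v$ with $\rho(v,w)=\rho(v)+\rho(w)-1$.
\end{lemma}

\begin{proof}
Let $r=\rho(v)$. Choose one edge of each colour as its \emph{representative}, avoiding $v$ whenever possible. Exactly $r$ representatives contain $v$, and at most one of these is a loop. Call the other edges containing $v$ \emph{spare}; there are at most $n-r$ of them. The representatives of the colours on spare edges cover at most $2(n-r)<r-1$ vertices. So we may choose an uncovered vertex $w\ne v$ such that $vw$ is a representative.

The colour of $vw$ is private to $v$, and it is on no spare edge since $w$ is uncovered. It therefore appears only on $vw$, and is absent from $G-w$. Next, consider a colour which appears at $v$ but is not private to $v$. It lies on a spare edge, so its representative avoids both $v$ and $w$, and it is not private to $v$ in $G-w$ either. Thus $v$ has at most $r-1$ private colours in $G-w$. This says that $\rho(v,w)-\rho(w)\le r-1$, and equality holds by~\eqref{eq:basic}.
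\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:split}}]
Let $y,z$ be a split pair, and write $n=|V(G)|$ and $t=t(G)\ge2$. We use induction on $n$. If $n\le8$, then $\gamma(G)\le\binom92=h(2)\le h(t)$, so assume that $n\ge9$.

Choose an edge whose colour is private to $y$ and an edge whose colour is private to $z$. If $yz$ is an edge, choose also a second edge of the same colour as $yz$; one exists because this colour is not private to both $y$ and $z$. Let $U$ be the union of the chosen edges. Then $y,z\in U$ and $|U|\le6$, and $y,z$ remains a split pair in every induced subgraph containing $U$. Hence, if $A$ is nonempty and disjoint from $U$, the induction hypothesis and~\eqref{eq:drop} give
\begin{equation}\label{eq:ind}
\gamma(G)\le h(t-j)+\rho(A)\quad\text{if $\rho$ takes at least $j$ values smaller than $\rho(A)$.}
\end{equation}

\medskip
\noindent\textbf{Case 1. Some $v\notin U$ has $\rho(v)\le\frac89t+5$.}

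\smallskip
Apply~\eqref{eq:ind} to $A=\{v\}$, with $j=0$ if $\rho(v)=0$ and with $j=1$ otherwise. Since $h(t)-h(t-1)=\frac49(2t+13)>\frac89t+5$, we obtain $\gamma(G)\le h(t)$.

\medskip
\noindent\textbf{Case 2. Every $v\notin U$ has $\rho(v)>\frac89t+5$.}

\smallskip
By~\eqref{eq:basic} and Lemma~\ref{lem:basic}, we have $(n-6)\cdot\frac89t\le2\gamma(G)\le t^2$, so $n\le\frac98t+6$. Consequently
\begin{equation}\label{eq:large}
\rho(v)>\tfrac34t+5\ge\tfrac23n+1\qquad\text{for every }v\notin U.
\end{equation}
Fix a set $A=\{a,b,c\}$ of three vertices outside $U$.

\begin{claim}\label{cl:four}
The function $\rho$ takes at least four values on sets of at most two vertices.
\end{claim}

\begin{proof}
Suppose not, and put $r=\rho(a)$ and $s=\rho(a,b)$. By~\eqref{eq:basic} and~\eqref{eq:large} we have $1<r\le n<s$, so the values in question are exactly $0$, $r$ and $s$. Both $\rho(y)$ and $\rho(z)$ lie in $[1,n]$, so both equal $r$. As $y$ and $z$ share no private colour, $\rho(y,z)\ge2r$, and therefore $s\ge2r$. Thus any two of $0$, $r$, $s$ differ by at least $r$. But Lemma~\ref{lem:partner} gives a vertex $w$ with $\rho(a,w)-\rho(w)=r-1>0$, a contradiction.
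\end{proof}

By~\eqref{eq:basic} and~\eqref{eq:large}, the values in Claim~\ref{cl:four} are at most $2n$, while $\rho(A)>3\bigl(\frac23n+1\bigr)-3=2n$. So~\eqref{eq:ind} applies with $j=4$. Deleting $a$, $b$ and $c$ in turn loses fewer than $t$ colours each time, by Lemma~\ref{lem:basic}, so $\rho(A)<3t$. Finally, $h(t)-h(t-4)=\frac{32}9(t+5)>3t$, and hence
\[
\gamma(G)\le h(t-4)+3t\le h(t).\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have chosen the constants to keep the calculations short, and the best constant remains undetermined. By Theorem~\ref{thm:main} and Gir\~ao's example, the lower limit of $\psi(m)/\sqrt m$, over the values of $m$ allowed in the theorem, lies between $3/2$ and $3/\sqrt2$.

In our language, that example is a rainbow clique whose loops are divided evenly between two colours. For the rainbow cliques in Lemma~\ref{lem:clique} we have $\gamma(G)\le\binom{n+1}2$, so the lemma gives $t(G)\ge(3/\sqrt2-o(1))\sqrt{\gamma(G)}$, which matches the example. The whole of the gap therefore comes from Theorem~\ref{thm:split}.

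\begin{question}
Does every graph $G$ with a split pair satisfy $\gamma(G)\le\bigl(\frac29+o(1)\bigr)t(G)^2$ as $t(G)\to\infty$?
\end{question}

A positive answer would show that $\psi\bigl(\binom n2+3\bigr)=\bigl(\frac32+o(1)\bigr)n$.

\end{document}
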